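\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\named}[2]{\medskip\noindent{\bf #1}\ {\em #2}\medskip}

\title{\bf SIDE CONDITIONS AND WHITEHEAD TORSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which homotopy equivalences of finitely generated cell algebras over an operad can be assembled from elementary contractions. The only obstruction is a Whitehead torsion, and all its values occur. No connectivity is assumed.

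For associative algebras over a field, the torsion vanishes exactly when the side conditions of perturbation theory can be arranged multiplicatively, and exactly when the equivalence comes from a stable isomorphism, tame or not. This gives the precise difference between quasi-isomorphism and Chekanov's stable tame isomorphism.
\end{abstract}

\section{Introduction and results}

Throughout, $k$ is a commutative ring, complexes are graded by $\Z$ or by $\Z/2m$, and differentials have degree $-1$. An {\em algebra} is an algebra over a fixed dg operad $\mathcal P$, where {\em either $k\supset\mathbb Q$ or $\mathcal P$ is non-symmetric}. This includes unital associative algebras over any $k$, and commutative and Lie algebras in characteristic zero.

The input of the perturbation lemma is a {\em contraction} of a complex $C$ onto a complex $A$. It consists of chain maps $p:C\to A$, $j:A\to C$ and a homotopy $h$ such that
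\begin{equation}\label{con}
pj=1,\qquad jp-1=dh+hd,\qquad hj=0,\quad ph=0,\quad hh=0 .
\end{equation}
The last three equations are the {\em side conditions}. Markl~\cite{Ma} asked what their role is, and showed that they allow one to take all higher homotopies of a strong homotopy equivalence to be zero. For bare complexes they can always be achieved by modifying $h$~\cite{LS}, so the mapping cylinder resolves any homotopy equivalence into two contractions.

For associative algebras one wants {\em multiplicative} contractions~\cite{GLS}, in which $p$ and $j$ are algebra maps and
\begin{equation}\label{der}
h(xy)=h(x)\,y+(-1)^{|x|}jp(x)\,h(y).
\end{equation}
The modification of $h$ destroys~(\ref{der}). We will see that this cannot be repaired, and that the failure is measured by algebraic $K$-theory.

A {\em cell algebra} is an algebra that is free, as a graded algebra, on a given {\em finite} list of generators, the differential of each generator involving only earlier ones. Its {\em stabilizations} are the coproducts $B*S$, where $S$ is free on finitely many pairs $a_i,b_i$ with $da_i=b_i$. We write $\iota:B\to B*S$ and $\pi:B*S\to B$ for the inclusion and the projection. These are the elementary contractions.

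An automorphism of a free graded algebra is {\em elementary} if it moves a single generator, by $v\mapsto\lambda v+w$ with $\lambda\in k^\times$ and $w$ not involving $v$. An isomorphism of cell algebras is {\em tame} if, ignoring differentials, it is a composite of elementary automorphisms and a bijection of generators.

\begin{definition}
A map $B\to A$ of cell algebras is {\em simple} if it is homotopic to a composite
\begin{equation}\label{simple}
B\xrightarrow{\ \iota\ }B*S\xrightarrow{\ \psi\ }A*S'\xrightarrow{\ \pi\ }A
\end{equation}
with $\psi$ a tame isomorphism. If there is such a $\psi$, the algebras are {\em stably tame isomorphic}.
\end{definition}

For associative algebras this is the relation introduced by Chekanov~\cite{Ch}, under which the dg algebra of a Legendrian knot is an invariant; see the survey~\cite{EN}. It implies quasi-isomorphism. Both relations are undecidable~\cite{MR,Ri}, and we know of no earlier description of the difference between them.

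\named{Contraction Problem.}{Which quasi-isomorphisms of cell algebras are simple? Into how many stable tame isomorphism classes does a quasi-isomorphism class split?}

In Section~\ref{torsion} we attach to a cell algebra $A$ an abelian group $\Wh(A)$, defined by linear algebra over the enveloping algebra $U(A)$. A quasi-isomorphism $f:B\to A$ has a {\em torsion} $\tau(f)\in\Wh(A)$, the class of the cone of its Jacobian matrix. Our main result is the following.

\named{Torsion Theorem.}{Let $A$ be a cell algebra.
\begin{itemize}
\item[(i)] Two quasi-isomorphisms $f:B\to A$ and $f':B'\to A$ of cell algebras have the same torsion if and only if $f\simeq f'\varphi$ for a simple map $\varphi:B\to B'$. In particular, $f$ is simple if and only if $\tau(f)=0$.
\item[(ii)] Every element of $\Wh(A)$ is the torsion of a quasi-isomorphism.
\end{itemize}
Hence the stable tame isomorphism classes of cell algebras quasi-isomorphic to $A$ correspond bijectively to the orbits in $\Wh(A)$ of the group of homotopy self-equivalences of $A$.}

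In the absence of negative degrees, $\Wh(A)$ is a classical group.

\begin{theorem}\label{K1}
Suppose that the grading is by $\Z$, that $\mathcal P$ and $A$ vanish in negative degrees, and that $R=H_0(U(A))$ has invariant basis number. Then $\Wh(A)\cong K_1(R)/k^\times$.
\end{theorem}

For associative, commutative and Lie algebras, $R$ is respectively $H_0(A)\otimes H_0(A)^{\rm op}$, $H_0(A)$ and $U(H_0(A))$. For instance, let $A$ be a non-negatively graded cell Lie algebra over a field of characteristic zero, with $H_0(A)$ finite-dimensional. Then $K_1(R)=k^\times$ by~\cite[\S6]{Qu}, so every quasi-isomorphism to $A$ is simple.

The next theorem explains the side conditions. It also shows that the word `tame' may be dropped from Chekanov's definition.

\begin{theorem}\label{side}
For a quasi-isomorphism $f:B\to A$ of associative cell algebras over a field, the following are equivalent.
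\begin{itemize}
\item[(i)] $\tau(f)=0$.
\item[(ii)] $f$ is simple.
\item[(iii)] $f$ is homotopic to a composite~(\ref{simple}) with $\psi$ an arbitrary isomorphism.
\item[(iv)] There is a cell algebra $C$ with multiplicative contractions $(p,j,h)$ onto $A$ and $(p',j',h')$ onto $B$ such that $f\simeq pj'$.
\end{itemize}
\end{theorem}

\named{Complement to Theorem~\ref{side}.}{Every element of $\Wh(A)$ equals $\tau(p)$ for some algebra maps $p,j$ and homotopy $h$ satisfying~(\ref{der}) and all of~(\ref{con}) except possibly $hh=0$.}

So the single equation $hh=0$ carries the whole obstruction. The obstruction is already visible on the first five generators of Markl's resolution of the operad of isomorphisms. For $a,b\in\Z$, let $A_{a,b}$ be the associative algebra on $f_0,g_0,f_1,g_1,f_2$, graded by the subscripts, with
\[
df_1=g_0f_0-1,\qquad dg_1=f_0g_0-1,\qquad df_2=x^a\,(f_0f_1-g_1f_0)\,x^b .
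\]
Here $x^n$ means $f_0^n$ for $n\ge0$ and $g_0^{-n}$ for $n<0$. The bracket is Markl's primary obstruction cycle, and $A_{0,0}$ is the one-object form of Kontsevich's category~\cite{Dr}.

\begin{theorem}\label{example}
Over any field, the algebras $A_{a,b}$ are all quasi-isomorphic, and every cell algebra quasi-isomorphic to them is stably tame isomorphic to one of them. The algebras $A_{a,b}$ and $A_{a',b'}$ have isomorphic stabilizations if and only if $(a',b')$ is $(a,b)$ or $(-1-a,-1-b)$.
\end{theorem}

The model for the Torsion Theorem is Whitehead's theorem on CW complexes~\cite{Wh,Co}. Its proof trades cells from the bottom up and uses the Hurewicz theorem, which is unavailable when there are generators of negative degree or the grading is periodic. We suspend instead, an idea from Waldhausen's work~\cite{Wa}, and show that one suspension makes the differential exactly linear. For associative algebras our cone comes from the Baues--Lemaire cylinder~\cite{BL}. The companion question of the {\em existence} of a finite cell model was answered for dg categories by Efimov~\cite{Ef}. Torsion for twisted complexes, a linear notion, appears in~\cite{Kim}.

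We do not compute $\Wh(A)$ in the presence of negative degrees, and we do not claim that the algebras $A_{a,b}$ come from Legendrians. Theorem~\ref{side} holds up to homotopy, so it does not assert that automorphisms of free algebras are stably tame.

\medskip\noindent{\bf Plan of the paper:}
Section~\ref{language} collects standard facts on cell algebras. Section~\ref{torsion} defines the torsion. Section~\ref{cone} constructs the cone and proves the Linearization Lemma, which is the main step. The Torsion Theorem and Theorem~\ref{K1} are proved in Section~\ref{proofs}, Theorem~\ref{side} in Section~\ref{sidesec} and Theorem~\ref{example} in Section~\ref{exsec}. Section~\ref{concept} gives a conceptual explanation.

\section{Language of cell algebras}\label{language}

An {\em extension} of an algebra $A$ is an algebra $X=A\la v_1,\dots,v_n\ra$ obtained by freely adjoining homogeneous generators with $dv_i\in A\la v_1,\dots,v_{i-1}\ra$. Cell algebras are the extensions of the initial algebra. An isomorphism of extensions is {\em tame under $A$} if it is tame as in the Introduction, with all factors fixing $A$. A {\em unitriangular} map, $v_i\mapsto v_i+(\text{terms in earlier generators})$, is tame. If $X\subset Y$ is an extension and $f:X\to Z$ is a map, the pushout $f_*Y$ is an extension of $Z$ on the same generators.

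The {\em interval} $\I$ is a dg algebra generated by $e$ of degree $0$ and $\omega=de$. If $k\supset\mathbb Q$, it is the algebra of polynomial forms $k[e,\omega]$. If $\mathcal P$ is non-symmetric, it is spanned by $1,e,\omega$, with $e^2=e$, $\omega e=\omega$ and $e\omega=\omega^2=0$. When both cases apply, we use the second. In either case $\I\otimes Y$ is an algebra whenever $Y$ is, and
\begin{itemize}
\item $\omega^2=0$;
\item the evaluations $\ev_i:\I\to k$, $e\mapsto i$, for $i=0,1$, are surjective quasi-isomorphisms;
\item the ideal $\I_0=\ker\ev_0$ has a contracting homotopy $\kappa$ with $\kappa(\omega)=e$.
\end{itemize}
A {\em homotopy} from $f$ to $g$ is an algebra map $H:X\to\I\otimes Y$ with $\ev_0H=f$ and $\ev_1H=g$. We write $\simeq$ for the equivalence relation that homotopies generate. For a stabilization, $\pi\iota=1$, and $\iota\pi\simeq1$ by the homotopy $a_i\mapsto ea_i$, $b_i\mapsto d(ea_i)$.

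The next two lemmas are standard.

\begin{lemma}\label{lift}
Extensions have the left lifting property with respect to surjective quasi-isomorphisms. In particular, homotopies can be extended along extensions. Quasi-isomorphisms of cell algebras have homotopy inverses, and two cell algebras joined by a zigzag of quasi-isomorphisms are joined by a single one.
\end{lemma}

\begin{proof}
One lifts one generator at a time. Lifting against $\ev_0$ or $\ev_1$ extends homotopies. Let $f:Z\to Z'$ be a quasi-isomorphism. The map $\ev_1$ from $\{(z,\gamma)\in Z\times(\I\otimes Z'):\ev_0\gamma=f(z)\}$ to $Z'$ is a surjective quasi-isomorphism. So any map from a cell algebra to $Z'$ factors through $f$ up to homotopy. This gives the remaining claims.
\end{proof}

\begin{lemma}\label{attach}
Let $X\subset Y$ be an extension and let $f\simeq g:X\to Z$. Then $f_*Y$ and $g_*Y$ are tamely isomorphic under $Z$.
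\end{lemma}

\begin{proof}
Let $Y=X\la w_1,\dots,w_n\ra$, and let $H$ be a homotopy from $f$ to $g$. We extend it to $H:Y\to\I\otimes f_*Y$ so that $\ev_0H$ is the canonical map. If $H$ is defined on the generators before $w_i$, then $c=H(dw_i)-1\otimes dw_i$ is a cycle in $\I_0\otimes Z\la w_1,\dots,w_{i-1}\ra$. Put $H(w_i)=1\otimes w_i+\kappa(c)$. Now $\ev_1H$ extends $g$, so it induces a map $g_*Y\to f_*Y$, and this map is unitriangular.
\end{proof}

Simple maps are closed under composition: stabilize each of the two isomorphisms by the pairs that occur in the other. A homotopy inverse of~(\ref{simple}) is the simple map $\pi\psi^{-1}\iota$.

\section{Linear parts and torsion}\label{torsion}

Grade $A\la V\ra$ by {\em weight}, the number of letters from $V$. The enveloping algebra $U=U(A)$ is the weight one part of $A\la v\ra$, where $|v|=0$ and $dv=0$, with substitution as product. The weight one part of any $A\la V\ra$ is the free graded $U$-module on $V$.

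A {\em based module} is a dg $U$-module with a finite homogeneous basis $v_1,\dots,v_n$ such that $dv_i\in\sum_{j<i}Uv_j$. It is {\em standard} if its basis consists of pairs $a_i,b_i$ with $da_i=b_i$. Tame isomorphisms of based modules are defined as for algebras. We write $M\sim N$ if $M\oplus E$ and $N\oplus E'$ are tamely isomorphic for some standard $E,E'$, and $[M]$ for the class of $M$. The suspension $\Sigma M$ has differential $d\Sigma m=-\Sigma dm$. The cone of $\phi:N\to M$ is $M\oplus\Sigma N$, with $d\Sigma n=\phi n-\Sigma dn$.

\begin{definition}
$\Wh(A)$ is the set of classes $[M]$ of contractible based $U(A)$-modules, with direct sum as addition.
\end{definition}

The cone of $1_M$ becomes standard in the basis $\Sigma v_i,\ d\Sigma v_i$. If $s$ contracts $M$, the substitution $\Sigma v_i\mapsto\Sigma v_i-s(v_i)$ identifies this cone with $M\oplus\Sigma M$. So $\Wh(A)$ is a group, and $[\Sigma M]=-[M]$.

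A based module $M$ defines a {\em linear} extension $T(M)$ of $A$, with the same generators and the same formulas for the differential. It has a retraction $r_M:T(M)\to A$ killing the generators. If $M\sim N$, then $T(M)$ and $T(N)$ have stabilizations that are tamely isomorphic under $A$.

Conversely, let $i:A\to X=A\la V\ra$ be an extension with a retraction $r$. After the tame substitution $v\mapsto v-r(v)$ we may assume, and always will, that $r(V)=0$. Then $\bar X=\ker r$ is the part of positive weight, and $d$ does not decrease weight. The {\em linear part} $M(X)$ is the quotient of $\bar X$ by the terms of weight $\ge2$. It is a based module, natural for maps that fix $A$ and commute with the retractions.

\begin{lemma}\label{sdr}
If $i$ is a quasi-isomorphism, there is a homotopy $H:X\to A\oplus(\I_0\otimes\bar X)$ from $ir$ to $1$ that fixes $A$. Moreover $M(X)$ is contractible, and any two retractions $X\to A$ are homotopic. Conversely, if $M$ is contractible, then $A\to T(M)$ is a quasi-isomorphism.
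\end{lemma}

\begin{proof}
The map $\ev_1:A\oplus(\I_0\otimes\bar X)\to X$ is a surjective quasi-isomorphism. Lemma~\ref{lift} gives a section $H$ fixing $A$. On linear parts, $H$ factors the identity of $M(X)$ through the contractible module $\I_0\otimes M(X)$. For another retraction $r'$ we have $r'\simeq r'ir=r$. Finally, if $s$ contracts $M$, then $m\mapsto em+\omega s(m)$ extends to a homotopy from $ir_M$ to $1$.
\end{proof}

Let $f:B\to A$ be a map of cell algebras. The coproduct $A*B$ is an extension of $A$ with retraction $(1,f)$. Denote its linear part by $L(B,f)$. It has a basis $\delta v=v-f(v)$, with $v$ running over the generators of $B$. It is the module of K\"ahler differentials of $B$ with coefficients in $U(A)$.

A map $\psi:B\to B'$ with $f'\psi=f$ induces its Jacobian $L(\psi):L(B,f)\to L(B',f')$. This is functorial and makes sense also for maps of graded algebras. The Jacobian of an elementary automorphism is elementary.

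\begin{definition}
The {\em torsion} of $f$ is the class $\tau(f)$ of the cone of $L(f):L(B,f)\to L(A,1)$.
\end{definition}

We show in Section~\ref{proofs} that this cone is contractible when $f$ is a quasi-isomorphism. For a linear extension, $L(T(M),r_M)=L(A,1)\oplus M$ and $L(r_M)$ is the projection. Hence
\begin{equation}\label{lin}
\tau(r_M)=[\Sigma M].
\end{equation}

\section{The cone}\label{cone}

\begin{proposition}\label{coneprop}
Let $X=A\la v_1,\dots,v_n\ra$ be an extension with a retraction $r$. There is an extension $C=X\la sv_1,\dots,sv_n\ra$ with
\[
d(sv_j)=v_j-y_j,
\]
where $y_j$ has positive weight in $v_1,sv_1,\dots,v_{j-1},sv_{j-1}$ and involves no other generator outside $A$, such that
\begin{itemize}
\item[(i)] $C$ is tamely isomorphic under $A$ to a stabilization $A*S$ by $n$ pairs;
\item[(ii)] $r_*C=T(\Sigma M(X))$.
\end{itemize}
\end{proposition}

\begin{proof}
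Put $X_j=A\la v_1,\dots,v_j\ra$. We construct $C_j=X_j\la sv_1,\dots,sv_j\ra$ by induction on $j$. Let $\bar C_j$ be the ideal generated by the $v_i$ and $sv_i$, and $K_j$ the ideal generated by the $v_i$ alone; both are closed under $d$. Together with $C_j$ we construct a dg algebra map
\[
H:X_j\to A\oplus(\I_0\otimes\bar C_j)
\]
that fixes $A$, such that $\ev_1H$ is the inclusion and
\begin{equation}\label{cong}
H(v_i)\equiv\omega\, sv_i \pmod{\I_0\otimes K_j}\qquad (i\le j).
\end{equation}

Suppose this is done for $j-1$, and let $z=dv_j$. Then $H(z)$ is a cycle in $\I_0\otimes\bar C_{j-1}$, so $c=\kappa H(z)$ satisfies $dc=H(z)$. Put $y_j=\ev_1c$. Then $dy_j=z$, so we may define
\[
d(sv_j)=v_j-y_j,\qquad H(v_j)=c+d(e\,sv_j)=c+\omega\,sv_j+e\,(v_j-y_j).
\]
Clearly $dH(v_j)=H(z)$ and $\ev_1H(v_j)=v_j$.

Let $z_1$ be the weight one part of $z$, and let $s$ be the $U$-linear map of degree one with $v_i\mapsto sv_i$. Since $\omega^2=0$, congruence~(\ref{cong}) shows that $H$ sends all terms of weight $\geq 2$ into $\I_0\otimes K_{j-1}$. So $H(z)\equiv\omega\,s(z_1)$. It follows that $c\equiv e\,s(z_1)$ and $y_j\equiv s(z_1)$. Therefore
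\[
H(v_j)\equiv\omega\,sv_j,\qquad d(sv_j)\equiv-s(z_1).
\]
The first congruence completes the induction. The second proves~(ii), because $r_*C=C/K_n$. For~(i), the map $A*S\to C$ given by $a_j\mapsto sv_j$, $b_j\mapsto v_j-y_j$ is unitriangular.
\end{proof}

\named{Linearization Lemma.}{Let $A\to X$ be an extension that is a quasi-isomorphism and has a retraction, and let $M=M(X)$. Then $X*S$ and $T(M)*S$ are tamely isomorphic under $A$, where $S$ has one pair for each generator of the extension.}

In other words, after stabilization all nonlinear terms of the differential may be deleted.

\begin{proof}
By Lemma~\ref{sdr}, the endomorphisms $1$ and $ir$ of $X$ are homotopic. Apply Lemma~\ref{attach} to them and to the extension $X\subset C$. With Proposition~\ref{coneprop}, this gives tame isomorphisms under $A$
\[
A*S\ \cong\ C\ \cong\ (ir)_*C\ =\ X*_AT(\Sigma M).
\]
By Lemma~\ref{sdr}, the extension $T(M)$ satisfies the same hypotheses as $X$, and it has the same linear part. So also $A*S\cong T(M)*_AT(\Sigma M)$. Therefore
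\[
X*S\ \cong\ X*_AT(M)*_AT(\Sigma M)\ \cong\ T(M)*S .\qedhere
\]
\end{proof}

The cone also provides mapping cylinders. Given a map $g:A\to B$ of cell algebras, apply Proposition~\ref{coneprop} to the extension $B*A$ of $B$, with retraction $(1,g)$. We get an extension ${\rm Cyl}(g)$ of $B*A$ that is tamely isomorphic under $B$ to a stabilization of $B$. The resulting projection ${\rm Cyl}(g)\to B$ is simple and restricts to $g$ on $A$.

\section{Proofs}\label{proofs}

For maps $f:B\to A$ and $f':B'\to A$ of cell algebras, write $f\sim f'$ if $f\simeq f'\varphi$ for some simple $\varphi$. This is an equivalence relation.

\begin{lemma}\label{inv}
If $f\sim f'$, then $\tau(f)=\tau(f')$.
\end{lemma}

\begin{proof}
It suffices to treat three cases.

(a) {\em Tame isomorphisms.} If $f=f'\psi$ with $\psi$ tame, then $L(\psi)$ is tame, and so is the induced isomorphism of cones.

(b) {\em Stabilizations.} Let $F:B*S\to A$ be any extension of $f$. The cone of $L(F)$ has the additional basis elements $\Sigma\delta a_i$ and $\Sigma\delta b_i$. Replacing $\Sigma\delta b_i$ by $d\Sigma\delta a_i$ is an elementary change, and it splits off a standard summand. So $\tau(F)=\tau(f)$.

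(c) {\em Homotopies.} Let $H$ be a homotopy from $f_0$ to $f_1$. The cylinder $Y={\rm Cyl}(1_B)$ contains two copies $B^0,B^1$ of $B$. It is tamely isomorphic under $B^0$ to a stabilization of $B^0$, with projection $p$. Its differential has the form $d(sv_j)=v_j^1-v_j^0-y_j$. The recursion defining $y_j$ uses only generators $v^0_i,v_i^1,sv_i$ with $i<j$. So $Y$ is also tamely isomorphic under $B^1$ to a stabilization of $B^1$.

By Lemma~\ref{lift}, we can lift $f_0p$ through $\ev_0:\I\otimes A\to A$ so that the lift is constant on $B^0$ and equals $H$ on $B^1$. Evaluation at $1$ gives a map $F:Y\to A$ that restricts to $f_0$ and $f_1$. By (a) and (b), $\tau(f_0)=\tau(F)=\tau(f_1)$.
\end{proof}

\begin{proof}[Proof of the Torsion Theorem]
Let $f:B\to A$ be a quasi-isomorphism. We first show that
\begin{equation}\label{normal}
f\sim r_M\quad\text{for some contractible based module } M.
\end{equation}
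Choose $g:A\to B$ with $fg\simeq1$. Let $Y={\rm Cyl}(g)$, with its simple projection $p:Y\to B$. Then $f\sim fp$, and the extension $A\subset Y$ is a quasi-isomorphism. The restriction of $fp$ to $A$ is $fg\simeq 1$. Extending this homotopy, we get $fp\simeq r$ with $r$ a retraction of $Y$ onto $A$.

The linear part $M$ of $(Y,r)$ is contractible by Lemma~\ref{sdr}. The Linearization Lemma gives a simple map $\varphi:Y\to T(M)$ that fixes $A$. The retractions $r$ and $r_M\varphi$ are homotopic, again by Lemma~\ref{sdr}. This proves~(\ref{normal}).

By Lemma~\ref{inv} and~(\ref{lin}), $\tau(f)=[\Sigma M]=-[M]$. In particular $\tau(f)$ belongs to $\Wh(A)$. Since $r_M$ is a quasi-isomorphism for every contractible $M$, we obtain~(ii).

One implication of~(i) is Lemma~\ref{inv}. For the other, let $f\sim r_M$ and $f'\sim r_{M'}$ have the same torsion. Then $M\sim M'$, so there is a simple map $\varphi:T(M)\to T(M')$ fixing $A$. As before, $r_M\simeq r_{M'}\varphi$. Hence $f\sim f'$.

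Thus $\tau$ identifies the $\sim$-classes of quasi-isomorphisms to $A$ with $\Wh(A)$. Self-equivalences of $A$ act on these classes by composition. Two classes have stably tame isomorphic sources exactly when they lie in the same orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{K1}]
This part follows Whitehead's argument. For a contractible based module $M$, the complex $R\otimes_UM$ is a finite contractible complex of based free $R$-modules. Its classical torsion~\cite{Co,Mi} defines a homomorphism $\theta:\Wh(A)\to K_1(R)/k^\times$.

Any $G\in GL_n(R)$ lifts to a matrix over $U_0$. The lift is a homotopy equivalence $U^n\to U^n$, so its cone is contractible. Hence $\theta$ is onto.

For injectivity, let $M$ be contractible with basis in degrees $p,\dots,q$, where $q\ge p+2$. A basis element $v$ of degree $p$ is a cycle, so $v=dx$. Add a standard pair $a,b$ with $|b|=p+1$, and replace $b$ by $b'=b+x$. Then $db'=v$. Next add to each other basis element $w$ a multiple of $b'$, chosen so that $dw$ has no $v$-component. Then $d^2w=0$ forces $dw$ to have no $b'$-component either. So the standard pair $b',v$ splits off. The remaining module has its basis in degrees $p,\dots,q$, with one element fewer in degree $p$.

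Repeating this, we reduce $M$ to a shifted cone of a matrix $G$ over $U_0$ that is invertible over $R$. Suppose $\theta[M]=0$. After stabilization, $G$ becomes a product of elementary matrices over $R$, scalings by $k^\times$ included. These lift to $U_0$, so after a tame change of basis $G=1+dG'$ with $G'$ a matrix over $U_1$. Subtracting from the upper generators the combinations of the lower ones given by $G'$ makes $M$ standard.
\end{proof}

\section{The side conditions}\label{sidesec}

In this section $k$ is a field and algebras are associative. The graded algebra underlying $U(A)=A\otimes A^{\rm op}$ is then a tensor product of two free algebras. We need a graded form of a theorem of Gersten~\cite{Ge}, and we include the proof.

\begin{lemma}\label{gersten}
Let $R=k\la Y\ra\otimes k\la X\ra$, where $X,Y$ are finite sets of homogeneous generators.
\begin{itemize}
\item[(i)] $R$ has graded global dimension $\le2$, and its finitely generated graded projective modules are stably free.
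\item[(ii)] Every isomorphism between graded free $R$-modules with finite homogeneous bases becomes tame after adding an identity map.
\end{itemize}
\end{lemma}

\begin{proof}
All modules are graded. Let $\Lambda$ be a graded $k$-algebra over which submodules of free modules are projective, and put $R=\Lambda\otimes k\la X\ra$. Every $R$-module $Z$ has the standard resolution
\begin{equation}\label{res}
0\to R\otimes_\Lambda(kX\otimes Z)\to R\otimes_\Lambda Z\to Z\to0,
\qquad x\otimes z\mapsto x\otimes z-1\otimes xz .
\end{equation}
So the global dimension of $R$ exceeds that of $\Lambda$ by at most one. We show that $K_i(\Lambda)\to K_i(R)$ is onto for $i=0,1$, where $K_i$ refers to graded projective modules. The lemma follows by taking first $\Lambda=k$ and then $\Lambda=k\la Y\ra$.

{\em The case $i=0$.} Let $Z$ be the image of an idempotent $\epsilon$ on a free module $F$ of finite rank. Let $F_j\subset F$ be the part of $X$-length $\le j$, and choose $m\geq1$ with $\epsilon F_0\subset F_m$. The $\Lambda$-module $Z_j=Z\cap F_j$ is the kernel of $1-\epsilon$ on $F_j$. The image of this map is projective, so $Z_j$ is a summand of $F_j$.

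For $j\ge m$, multiplication
\[
kX\otimes(Z_j/Z_{j-1})\to Z_{j+1}/Z_j
\]
is bijective. It is injective because $F$ is free. To see that it is onto, write $z\in Z_{j+1}$ as $z^0+\sum_x xz^x$, with $z^0\in F_0$ and $z^x\in F_j$. From $(1-\epsilon)z=0$ we get $(1-\epsilon)z^x\in F_{m-1}$. Hence $\epsilon z^x\in Z_j$, and $z=\epsilon z^0+\sum_x x\,\epsilon z^x$ with $\epsilon z^0\in Z_j$.

It follows that the inclusions between the two-term complexes $R\otimes_\Lambda(kX\otimes Z_{j-1})\to R\otimes_\Lambda Z_j$, for $j\ge m$, are quasi-isomorphisms. Their union is~(\ref{res}), so each of them resolves $Z$. Hence $[Z]$ comes from $K_0(\Lambda)$.

{\em The case $i=1$.} Let $J$ be an automorphism of $R\otimes_\Lambda F$, with $F$ free of finite rank over $\Lambda$. We may assume that its term of $X$-length zero is $1$. Higman's trick is the elementary equivalence of $J'+\alpha\beta$ with $\left(\begin{smallmatrix}J'&\alpha\\-\beta&1\end{smallmatrix}\right)$. It reduces us to $J=1-\sum_x xN_x$, where the $N_x$ are homogeneous endomorphisms of $F$.

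Since $J^{-1}$ is polynomial, all sufficiently long products of the $N_x$ vanish. Let $F^j\subset F$ be the common kernel of the products of length $j$. Each $F/F^j$ embeds in a free module, so it is projective. Thus the $F^j$ form a finite split filtration, for which $J$ is unipotent. So $[J]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{side}]
The equivalence of (i) and (ii) is part of the Torsion Theorem, and (ii) implies (iii) trivially.

(iii)$\Rightarrow$(iv). It suffices to give a multiplicative contraction of $A*S$ onto $A$. Define $h$ by~(\ref{der}) together with $h|_A=0$, $h(a_i)=0$ and $h(b_i)=-a_i$. It acts only on the first letter from $S$ in a word, and~(\ref{con}) is immediate.

(iv)$\Rightarrow$(ii). We show that $\tau(p)=0$ for every multiplicative contraction $(p,j,h)$ of a cell algebra $C$ onto $A$. Then $p$ and $p'$ are simple. So is the homotopy inverse $j'$ of $p'$, and so is $pj'$.

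Let $\delta:C\to L(C,p)$ be the universal derivation, $\delta(xy)=\delta x\,p(y)+p(x)\,\delta y$. By~(\ref{der}) and $ph=0$,
\[
\delta h(xy)=\delta h(x)\,p(y)+(-1)^{|x|}p(x)\,\delta h(y).
\]
So $\delta h=\bar h\delta$ for a unique $U$-linear map $\bar h$. The triple $(L(p),L(j),\bar h)$ inherits all of~(\ref{con}). On $N=\cone L(p)$, put
\[
s(y)=\Sigma L(j)y,\qquad s(\Sigma x)=\Sigma\bar hx .
\]
Then $s$ is $U$-linear, $ds+sd=1$ and $s^2=0$.

Consequently $Z=\ker s=\operatorname{im}s$ is a finitely generated graded $U$-module that is, up to shift, its own syzygy. By Lemma~\ref{gersten}(i) it is projective, and hence stably free. Adding a standard module to $N$ adds a free summand to $Z$, so we may assume that $Z$ has a basis $z_i$. Since $s(dz_i)=z_i$, the elements $z_i,dz_i$ form a basis of $N$. Thus $N$ is isomorphic to a standard module. By Lemma~\ref{gersten}(ii), this isomorphism is tame after adding a further standard module. So $\tau(p)=[N]=0$.
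\end{proof}

\begin{proof}[Proof of the Complement]
Take $p=r_M$ with $M$ contractible, and let $j$ be the inclusion. Write the homotopy of Lemma~\ref{sdr} as
\[
H(x)=(1-e)\,jp(x)+e\,x-\omega\,h(x).
\]
That $H$ is a chain map means $jp-1=dh+hd$, and that it is multiplicative means~(\ref{der}). It fixes $A$, so $hj=0$. It takes values in $A\oplus(\I_0\otimes\ker p)$, so $ph=0$. By~(\ref{lin}), every element of $\Wh(A)$ occurs.
\end{proof}

\section{The example}\label{exsec}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $B$ be the subalgebra generated by $f_0,g_0,f_1,g_1$. In $H(B)$ the classes of $f_0$ and $g_0$ are inverse to each other. Define $q_{a,b}:A_{a,b}\to A_{0,0}$ to be the identity on $B$, with $f_2\mapsto x^af_2x^b$. Filter both sides by the number of letters $f_2$. The graded pieces are shifted tensor powers of $B$, on which $q_{a,b}$ multiplies by cycles that are invertible in homology. So $q_{a,b}$ is a quasi-isomorphism.

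We have $H_0(A_{a,b})=k[x^{\pm1}]$ and $H_0(U)=k[x_1^{\pm1},x_2^{\pm1}]$, where $x_1$ and $x_2$ are left and right multiplication by $x$. By Theorem~\ref{K1} and~\cite{BHS}, $\Wh(A_{0,0})\cong\Z^2$ is the group of monomials $x_1^ax_2^b$. The Jacobian of $q_{a,b}$ is the identity on four generators and $x_1^ax_2^b$ on $\delta f_2$. So the $q_{a,b}$ realize all torsions. By the Torsion Theorem, every cell algebra quasi-isomorphic to $A_{0,0}$ is stably tame isomorphic to some $A_{a,b}$.

Put $\mathfrak o=f_0f_1-g_1f_0$ and $\mathfrak o'=g_0g_1-f_1g_0$. Since $d(f_1f_1)=g_0\mathfrak o+\mathfrak o'f_0$, the cycle $\mathfrak o'$ is homologous in $B$ to $-x^{-1}\mathfrak o\,x^{-1}$. The automorphism $f_i\leftrightarrow g_i$ of $B$ therefore takes $x^a\mathfrak o\,x^b$ to a cycle homologous to $-x^{-1-a}\mathfrak o\,x^{-1-b}$. Homologous attaching cycles give tamely isomorphic extensions, so $A_{a,b}\cong A_{-1-a,-1-b}$.

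It remains to separate the other pairs. Let $K=k(x_1,x_2)$. Augment the complex $K\otimes_UL(A_{a,b},1)$ by the map to $K$ induced by the derivation $v\mapsto[v](x_1)-[v](x_2)$, where $[v]\in k[x^{\pm1}]$ is the image of $v$ in $H_0$. The differential of the augmented complex is
\begin{align*}
\partial\,\delta f_0&=x_1-x_2, & \partial\,\delta g_0&=x_1^{-1}-x_2^{-1},\\
\partial\,\delta f_1&=x_1^{-1}\delta f_0+x_2\,\delta g_0, & \partial\,\delta g_1&=x_2^{-1}\delta f_0+x_1\,\delta g_0,\\
\partial\,\delta f_2&=x_1^ax_2^b\,(x_1\,\delta f_1-x_2\,\delta g_1).
\end{align*}
This complex is acyclic. Its three determinants are $x_1-x_2$, $\ \pm x_2$ and $\pm x_1^ax_2^{b+1}$. So its torsion in $K^\times/k^\times$ is
\[
\Delta_{a,b}=x_1^ax_2^b\,(x_1-x_2).
\]

Suppose that $A_{a,b}$ and $A_{a',b'}$ have isomorphic stabilizations. By Theorem~\ref{side} there is a quasi-isomorphism $\varphi:A_{a,b}\to A_{a',b'}$ with $\tau(\varphi)=0$. On $H_0$ it is given by $x\mapsto\lambda x^{\pm1}$ for some $\lambda\in k^\times$.

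The Jacobian $L(\varphi)$, together with the identity of $K$, maps the first augmented complex, after the substitution $x_i\mapsto\lambda x_i^{\pm1}$, to the second. The ratio of the torsions of these two complexes is the image of $\tau(\varphi)^{\pm1}$, by multiplicativity of torsion~\cite[\S3]{Mi}. Hence
\[
\Delta_{a',b'}=\Delta_{a,b}(\lambda x_1^{\pm1},\lambda x_2^{\pm1})\quad\text{in }K^\times/k^\times .
\]
The right side is $\Delta_{a,b}$ for the upper sign and $\Delta_{-1-a,-1-b}$ for the lower one.
\end{proof}

\section{A conceptual explanation}\label{concept}

Let $A$ be an associative cell algebra over a field. A dg $U$-module is the same as a graded module over the ring $U[\partial]$, obtained by adjoining an element $\partial$ with $\partial^2=0$ and $[\partial,u]=du$. The standard modules are the free $U[\partial]$-modules of finite rank. A contractible based module is a summand of the cone of its identity, so it is projective over $U[\partial]$. By Lemma~\ref{gersten}(ii), we obtain in every grading an embedding
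\[
\Wh(A)\ \hookrightarrow\ K_0^{\rm gr}(U[\partial])\big/(\text{free modules}).
\]

The torsion is thus the class of a projective module. A contracting homotopy says only that the cone of the Jacobian is projective. A contracting homotopy of square zero generates, together with $\partial$, an algebra of $2\times2$ matrices. This exhibits the cone as induced from the graded ring $U$, and hence as stably free.

For complexes of vector spaces $U=k$. Projective $k[\partial]$-modules are free, which is why the side conditions cost nothing there. For algebras, the side conditions express the difference between projective and stably free. The Linearization Lemma shows that the nonlinear terms of the differential add no further obstruction.

\section{Appendix: Explicit formulas}

For associative algebras, the recursion of Proposition~\ref{coneprop} gives $H(v)=e\,v+\omega\,sv$. If $dv=\sum a_0v_{i_1}a_1\cdots v_{i_t}a_t$ with $a_l\in A$, then
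\[
d(sv)=v-\sum(-1)^{|a_0|}\,a_0\,(sv_{i_1})\,a_1v_{i_2}\cdots v_{i_t}a_t .
\]
Setting all $v_i$ equal to zero leaves only the terms with $t=1$, which form the differential of $\Sigma M(X)$. For a map $f:B\to A$, the differential of $L(B,f)$ is $d(\delta v)=\delta(dv)$, where
\[
\delta(v_{i_1}\cdots v_{i_t})=\sum_{l=1}^t f(v_{i_1}\cdots v_{i_{l-1}})\,\delta v_{i_l}\,f(v_{i_{l+1}}\cdots v_{i_t}).
\]

\end{document}
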